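\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cp}{\mathcal{C}_p}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\Ft}{\widetilde{\mathsf{F}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\So}{\overline{S}}
\newcommand{\Do}{\overline{D}}

\begin{document}
\title{Graph-Theoretic Characterization of Precoding-Based Network Alignment for Any Number of Unicast Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In precoding-based network coding, the interior of a directed acyclic network mixes symbols at random and only the terminals are designed. Graph-theoretic conditions for rate $1/2$ per session are known for three sessions and linear precoders. We treat any number $K$ of sessions, any connectivity, and arbitrary codes. For each $K$ and each field characteristic there is a finite list of pattern graphs such that the first pattern contained in a network determines its entire capacity region. Half-rate feasibility is thus decidable in polynomial time for every fixed $K$. For $K=3$ we give the capacity region explicitly. For unbounded $K$ we show that feasibility depends on the characteristic and is at least as hard to decide as graph isomorphism.
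\end{abstract}

\begin{IEEEkeywords}
Capacity region, interference alignment, intersession network coding, multiple unicast.
\end{IEEEkeywords}

\section{Introduction}

Random linear network coding achieves the capacity of a single multicast session \cite{ACLY,KM,Ho}. With several unicast sessions, the same random mixing creates interference. The precoding-based approach of \cite{Das,Ram} keeps the random interior and lets the sources align this interference, following Cadambe and Jafar \cite{CJ}. The aim is rate $1/2$ for every session. The obstacle is that the topology imposes algebraic relations on the channel gains.

Three sessions have been studied in depth. Han, Wang, and Shroff \cite{HWS} found edge-cut conditions, checkable in polynomial time, that characterize when the scheme of \cite{Das,Ram} works on a fully connected network. Meng \emph{et al.}\ \cite{Meng} independently obtained such a characterization. They also proved that the best symmetric rate of a \emph{linear} precoding scheme on a fully connected 3-unicast network is $1/3$, $2/5$, or $1/2$. We know of no corresponding result for $K\ge4$, although the advantage of rate $1/2$ over time sharing grows with $K$.

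For constant real $K$-user interference channels, G\"ul \emph{et al.}\ \cite{Gul} gave an algebraic condition for $1/2$ degree of freedom per user: after scaling, no direct gain is a rational function of the cross gains. They proved it sufficient for all channel matrices and necessary for almost all. We start from a finite-field counterpart of their condition, and then ask how it, and the capacity region as a whole, depend on the graph.

We obtain the following results.
\begin{itemize}
\item The algebraic condition is necessary and sufficient on \emph{every} network, even when nonlinear codes are allowed (Proposition~\ref{P1}).
\item For each $K$ and each characteristic, a finite list of patterns determines the capacity region. Half-rate feasibility can be decided in polynomial time for each fixed $K$ (Proposition~\ref{P4}). This is the main result.
\item For $K=3$ we determine the full information-theoretic capacity region, with no connectivity assumption (Proposition~\ref{P5}).
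\item Fixing $K$ and the characteristic matters. In general, feasibility is not a property of the graph alone, and a polynomial-time test for all $K$ would solve graph isomorphism in polynomial time (Proposition~\ref{P6} and Corollary~\ref{C1}).
\end{itemize}

Section~\ref{S2} sets up the model and recalls the known 3-unicast results. Section~\ref{S3} states three general properties of the framework, and Section~\ref{S4} derives the characterizations from them. Section~\ref{S5} lists what remains open. The longer proofs are in the appendices.

\section{Precoding-Based Coding for $K$ Sessions}\label{S2}

\subsection{System Model and Graph-Theoretic Definitions}

A \emph{network} is a directed acyclic graph (DAG) $G=(V,E)$ with source-destination pairs $(s_i,d_i)$, $1\le i\le K$. As in \cite{HWS,Meng}, each source has one outgoing edge and no incoming edge, and each destination has one incoming edge and no outgoing edge. These $2K$ edges are distinct, and $s_i$ reaches $d_i$. The network is \emph{fully connected} if every source reaches every destination; we do not assume this. We write $\EC(U;U')$ for the size of a smallest edge cut separating $U$ from $U'$.

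A \emph{flow graph} $D$ is a DAG, possibly with parallel arcs, with $K$ labeled inputs of in-degree $0$ and $K$ labeled outputs of out-degree $0$. Its other vertices are \emph{internal}. Each arc $e$ carries its own variable $x_e$, and $x$ denotes the list of these variables. The \emph{gain} from $u$ to $v$ is the sum, over all paths from $u$ to $v$, of the product of the variables on the path. It equals $1$ if $u=v$. Let $m_{ij}(x)$ be the gain from input $i$ to output $j$, and put $M_D=(m_{ij})$.

The line graph $D_G$ of a network is a flow graph. Its variables are the local encoding kernels, and $m_{ij}$ is the channel gain from $s_i$ to $d_j$ \cite{KM}.

We say that $D$ \emph{contains} a flow graph $\Pi$ if some subgraph of $D$ is a subdivision of $\Pi$ with the same labeled terminals. For fixed $\Pi$ this is a disjoint-paths condition, which can be tested on DAGs in polynomial time \cite{FHW}.

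\subsection{Codes and the Capacity Region}

Fix a prime $p$ and let $q$ be a power of $p$. In each of $\tau$ time slots the kernels are drawn independently and uniformly from $\Fq$. All terminals know $\bx=(x^{(1)},\dots,x^{(\tau)})$. For $f\in\Fp(x)$ and $U\in\Fq^\tau$, let $fU$ be the vector with entries $f(x^{(t)})U_t$, taking $0$ where $f$ is undefined.

The messages $W_i$ are uniform and independent of each other and of $\bx$. Source $i$ sends an arbitrary function $X_i\in\Fq^\tau$ of $(W_i,\bx)$. Destination $j$ estimates $W_j$ from $\bx$ and
\[
Y_j=m_{jj}X_j+Z_j,\qquad Z_j=\sum_{i\ne j}m_{ij}X_i .
\]
The rate $r_i$ is $1/\tau$ times the base-$q$ logarithm of the number of messages. The \emph{capacity region} $\Cp(G)$ is the set of limits of rate tuples of code sequences in which $q\to\infty$ and the error probability tends to $0$. The frame sizes $\tau$ are unrestricted. The region is closed, and the same definition gives $\Cp(D)$ for any flow graph. We say that \emph{half rate is feasible} if $(\frac12,\dots,\frac12)\in\Cp(G)$.

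Entropies and mutual informations are in base $q$ and are always conditioned on $\bx$. Along a code sequence, $o(\tau)$ denotes a quantity whose ratio to $\tau$ tends to $0$. The slots in which a fixed nonzero polynomial vanishes are determined by $\bx$, and by the Schwartz--Zippel lemma their expected number is $O(\tau/q)$. At a cost of $o(\tau)$ in each entropy, we may therefore treat finitely many fixed nonzero rational functions as defined and nonzero in every slot.

Fano's inequality gives $H(X_j\mid Y_j)=o(\tau)$ and $\tau r_j\le I(X_j;Y_j)+o(\tau)$. Since $I(X_j;Y_j)=H(Y_j)-H(Z_j)$,
\begin{equation}\label{fano}
\begin{split}
H(X_j)&\ge\tau r_j-o(\tau),\\
H(Z_j)&\le\tau(1-r_j)+o(\tau).
\end{split}
\end{equation}
If $i\ne j$ and $m_{ij}\ne0$, then $H(Z_j)\ge H(X_i)-o(\tau)$. Hence $\Cp(G)$ lies in the polytope
\[
\mathcal P(G)=\{r\in[0,1]^K: r_i+r_j\le1\text{ if }i\ne j,\ m_{ij}\ne0\}.
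\]

\subsection{The Existing Results for Three Sessions}\label{S2C}

This subsection is needed only for Proposition~\ref{P5}. Let $K=3$ and $\{i,j,k\}=\{1,2,3\}$. Put $L=m_{13}m_{32}m_{21}$ and $R=m_{12}m_{23}m_{31}$, and write $L\equiv R$ if they differ by a nonzero constant factor. In a fully connected network, let $\So_i$ be the set of edges, other than the source edge, that lie on all paths from $s_i$ to $\{d_j,d_k\}$. Let $\Do_i$ be the set of edges, other than the destination edge, that lie on all paths from $\{s_j,s_k\}$ to $d_i$. Consider two conditions.
\begin{itemize}
\item[(B)] For some ordering $(i,j,k)$, $s_j$ reaches $d_k$ and $\EC(\{s_i,s_j\};\{d_i,d_k\})=1$.
\item[(T$_i$)] $G$ is fully connected, (B) fails, $L\not\equiv R$, and removing the most upstream edges of $(\So_j\cap\Do_k)\cup(\So_k\cap\Do_j)$ separates $s_i$ from $d_i$.
\end{itemize}
The following facts are proved in \cite{HWS} for fully connected networks in which (B) fails.
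\begin{itemize}
\item[(F1)] $L\equiv R$ if and only if $\So_i\cap\So_j$ and $\Do_i\cap\Do_j$ are both nonempty for some $i\neq j$ (Proposition~4 there).
\item[(F2)] $\Do_j$ meets $\Do_k$ if and only if $\So_i$ meets both. The same holds with $\So$ and $\Do$ exchanged (Lemma~4 there).
\item[(F3)] If (T$_i$) holds, then $\So_j\cap\Do_k$ and $\So_k\cap\Do_j$ are nonempty and $m_{ii}m_{jk}m_{kj}=L+R$ (relationships N4--N9 there).
\item[(F4)] Let $L\not\equiv R$. If (T$_i$) fails, then $m_{ii}m_{jk}/(m_{ik}m_{ji})\notin\Fp(L/R)$. If (T$_2$) and (T$_3$) fail, a linear scheme achieves $(\frac23,\frac13,\frac13)$ as $q\to\infty$ (Proposition~5 there).
\end{itemize}
By (F1), both (B) and (T$_i$) are conditions on the graph alone.

\section{Properties of The $K$-Session Framework}\label{S3}

\subsection{Two Algebraic Lemmas}

\begin{lem}\label{Lmask}
Let $F\subseteq F'$ be fields, and let $u=(u_1,\dots,u_n)$ be algebraically independent over $F'$. Then $F(u)\cap F'=F$.
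\end{lem}
\begin{proof}
Suppose $gQ(u)=P(u)$, where $g\in F'$ and $P,Q$ are polynomials over $F$ with $Q\ne0$. Comparing the coefficients of a monomial of $Q$ gives $g\in F$.
\end{proof}

\begin{lem}\label{Lspec}
Let $\phi$ be a homomorphism from $\Fp[x]$ to a field $\Omega$ that is injective on a subring $S$. Then $\phi|_S$ extends to an embedding into $\Omega$ of the algebraic closure of $\mathrm{Frac}(S)$ in $\Fp(x)$.
\end{lem}
\begin{proof}
The map $\phi$ extends to the localization of $\Fp[x]$ at $\ker\phi$. This ring contains $\mathrm{Frac}(S)$ and is integrally closed, so it contains the algebraic closure in question. A homomorphism defined on a field is injective.
\end{proof}

\subsection{From Half Rate to Field Membership}

The \emph{interference graph} is the undirected bipartite graph on the sources and destinations that joins $s_i$ to $d_j$ when $i\ne j$ and $m_{ij}\ne0$. For a component $C$, let $\mathsf E_C\subseteq\Fp(x)$ be the field generated by the gains of its edges.

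\begin{prop}\label{P1}
For any network and any $p$, the following are equivalent.
\begin{itemize}
\item[(i)] Half rate is feasible.
\item[(ii)] For every $i$ we have $m_{ii}\notin\mathsf E_C$, where $C$ is the component containing $d_i$.
\item[(iii)] $\Cp(G)=\mathcal P(G)$, and linear codes achieve this region.
\end{itemize}
\end{prop}

Appendix~\ref{A1} contains the proof.

\emph{Remark:} For a fully connected network with $K\ge3$, condition (ii) says that no direct gain is a rational function of the cross gains. This is the analogue of the condition in \cite{Gul}, and our proof follows the same plan. Sufficiency uses monomial precoders as in \cite{CJ}, together with polynomial growth. Necessity uses entropy sumset inequalities \cite{KV,Tao}. Additive combinatorics was brought to interference channels in \cite{EO}.

The proof uses a normalization. Choose a spanning tree of each component $C$. Assign $1$ to a root and propagate along the tree to get nonzero $a_i,b_j\in\mathsf E_C$ with $m_{ij}=a_ib_j$ on the tree edges. Put $h_{ij}=m_{ij}/(a_ib_j)$ for all $i,j$. Let $\mathsf N_C$ be the field generated by the $h_{ij}$ over the edges of $C$.

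\begin{lem}\label{Lnorm}
Let $d_i\in C$. Then $m_{ii}\in\mathsf E_C$ if and only if $s_i\in C$ and $h_{ii}\in\mathsf N_C$.
\end{lem}
\begin{proof}
The ``if'' part is clear. For the converse, take new variables $\lambda_u,\mu_j$. Multiply the kernels leaving input $u$ by $\lambda_u$ and those entering output $j$ by $\mu_j$. This multiplies $m_{uj}$ by $\lambda_u\mu_j$. If $s_i\notin C$, then $\lambda_i$ affects $m_{ii}$ but no element of $\mathsf E_C$, so $m_{ii}\notin\mathsf E_C$.

Now let $s_i\in C$. For $s_u,d_j\in C$, the element $a_ub_j$ is the alternating product of the gains on the tree path from $s_u$ to $d_j$. Hence the substitution fixes the field $\mathsf N_C(h_{ii})$. It multiplies distinct monomials in the tree gains by distinct monomials in $\lambda,\mu$. The tree gains are therefore algebraically independent over $\mathsf N_C(h_{ii})$. They generate $\mathsf E_C$ over $\mathsf N_C$. If $m_{ii}\in\mathsf E_C$, then $h_{ii}\in\mathsf E_C$, and Lemma~\ref{Lmask} gives $h_{ii}\in\mathsf N_C$.
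\end{proof}

\subsection{The Invariance Property}

For a flow graph $D$, let $\mathsf F(D)$ be the field generated by the entries of $M_D$, and let $\Ft(D)$ be its algebraic closure in $\Fp(x)$. Define
\[
\dim D=\operatorname{trdeg}_{\Fp}\mathsf F(D),\qquad \deg D=[\Ft(D):\mathsf F(D)].
\]
Both are finite, because subfields of $\Fp(x)$ are finitely generated. Write $D\simeq D'$ if some isomorphism $\Ft(D)\to\Ft(D')$ takes $M_D$ to $M_{D'}$. This relation preserves $\dim$, $\deg$, and condition (ii).

A field is algebraically closed in any purely transcendental extension of itself. Hence subdividing an arc gives an equivalent flow graph. So does deleting an internal vertex that lies on no input-output path.

\begin{prop}[Invariance Property]\label{P2}
If $D\simeq D'$, then $\Cp(D)=\Cp(D')$.
\end{prop}

The proof is in Appendix~\ref{A2}.

\emph{Remark:} The field $\mathsf F(D)$ records the algebraic relations among the gains. The larger field $\Ft(D)$ also determines their joint distribution as $q\to\infty$, which is what we need for nonlinear codes.

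\subsection{The Reduction Property}

Let $N_K=K^2(4K^8+3)^{K^6}$. A \emph{pattern} is a flow graph with at most $N_K$ arcs in which every internal vertex lies on an input-output path. There are finitely many patterns for each $K$.

\begin{prop}[Reduction Property]\label{P3}
Every flow graph $D$ contains a pattern $\Pi$ with $\Pi\simeq D$. If $D$ has size $|D|$, such a $\Pi$ can be found deterministically in time $|D|^{O(K^2)}$. It can also be found with bounded error in randomized time $|D|^{O(1)}$, with an exponent independent of $K$.
\end{prop}

The proof is in Appendix~\ref{A3}.

\emph{Remark:} For a single multicast session, Langberg, Sprintson, and Bruck \cite{LSB} bounded the number of coding nodes needed to preserve the rate, independently of the size of the DAG. Proposition~\ref{P3} is a statement of the same kind that preserves every relation among the gains. By the subgraph property of \cite{HWS}, relations pass from a network to its subgraphs. Here one subgraph of bounded complexity satisfies no further relations.

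\section{Detailed Studies of The Capacity Region}\label{S4}

\subsection{The Graph-Theoretic Characterization for Any Fixed $K$}

List the patterns as $\Pi_1,\Pi_2,\dots$ in order of decreasing $\dim$, breaking ties by increasing $\deg$. This finite list depends only on $K$ and $p$. Call a pattern \emph{good} if its gains satisfy condition (ii) of Proposition~\ref{P1}.

\begin{prop}\label{P4}
Let $G$ be a network with $K$ sessions, and let $\Pi$ be the first pattern of the list that is contained in $D_G$.
\begin{itemize}
\item[(a)] $\Cp(G)=\Cp(\Pi)$. In particular, only finitely many capacity regions occur for given $K$ and $p$.
\item[(b)] If $\Pi$ is good, then $\Cp(G)=\mathcal P(G)$ and half rate is feasible. Otherwise every achievable symmetric rate is at most $\frac12-\delta$, where $\delta>0$ depends only on $K$ and $p$.
\item[(c)] For some function $c$, half-rate feasibility can be decided in deterministic time $|E|^{O(K^2)}+c(K,p)$, and with bounded error in randomized time $|E|^{O(1)}+c(K,p)$.
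\end{itemize}
\end{prop}

\begin{proof}
Put $D=D_G$, and let $D'$ be any subgraph with the same terminals. Setting the variables outside $D'$ to zero maps the domain $\Fp[M_D]$ onto $\Fp[M_{D'}]$. Thus $\dim D'\le\dim D$. If equality holds, the map is injective, since a proper quotient of a finitely generated domain has smaller dimension. Lemma~\ref{Lspec} then embeds $\Ft(D)$ in $\Ft(D')$, taking $M_D$ to $M_{D'}$. So $\deg D'\ge\deg D$, and equality implies $D'\simeq D$.

By Proposition~\ref{P3}, some pattern contained in $D$ has the same $\dim$ and $\deg$ as $D$. The inequalities just proved and the order of the list show that $\Pi$ has them too. Hence $\Pi\simeq D$, and Proposition~\ref{P2} gives (a).

By Proposition~\ref{P1}, half rate is feasible exactly when $\Pi$ is good, and then $\Cp(G)=\mathcal P(G)$. The finitely many regions that omit $(\frac12,\dots,\frac12)$ are closed, which gives $\delta$. This proves (b).

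For (c), find an equivalent pattern by Proposition~\ref{P3} and test (ii) on it. Subfield membership is decidable \cite{MS}, and the size of this last computation depends only on $K$ and $p$.
\end{proof}

\subsection{The Explicit Region for Three Sessions}

\begin{prop}\label{P5}
Let $K=3$, with any connectivity and any $p$.
\begin{itemize}
\item[(a)] If (B) holds, $\Cp(G)=\{r\ge0:r_1+r_2+r_3\le1\}$.
\item[(b)] If (T$_i$) holds, $\Cp(G)=\{r\in\mathcal P(G):r_i+2r_j+2r_k\le2\}$. This happens for at most one $i$.
\item[(c)] In all other cases, $\Cp(G)=\mathcal P(G)$.
\end{itemize}
Linear codes achieve the region in each case.
\end{prop}

\begin{proof}
(a) The cut edge lies on a path from $s_i$ to $d_i$ and on a path from $s_j$ to $d_k$. Factoring the gains at this edge gives $m_{ii}m_{jk}=m_{ik}m_{ji}\ne0$. Therefore
\[
Y_i=(m_{ji}/m_{jk})Z_k+m_{ki}X_k .
\]
Up to entropy $o(\tau)$, the pair $(Z_k,X_k)$ thus determines $Y_i$, then $X_i$, and then $X_j$. So $H(X_i)+H(X_j)\le H(Z_k)+o(\tau)$, and \eqref{fano} gives the sum-rate bound. Time sharing achieves it.

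(b) By (F3),
\[
Y_i=(m_{ji}/m_{jk})Z_k+(m_{ki}/m_{kj})Z_j .
\]
Up to entropy $o(\tau)$, the pair $(Z_j,Z_k)$ determines $X_i$, and then $X_j$ and $X_k$. By \eqref{fano}, $r_1+r_2+r_3\le2-r_j-r_k$, which is the stated bound.

Suppose (T$_1$) and (T$_2$) both hold. By (F3), $\So_3$ meets $\Do_1$ and $\Do_2$, and $\Do_3$ meets $\So_1$ and $\So_2$. Then (F2) and (F1) give $L\equiv R$, a contradiction. So only one (T$_i$) holds, say (T$_1$). The stated polytope is the convex hull of $0$, the three unit vectors, and $(\frac23,\frac13,\frac13)$. The last point is achievable by (F4).

(c) Suppose condition (ii) of Proposition~\ref{P1} fails at $i$. The interference graph is a subgraph of a hexagon in which $s_i$ and $d_i$ are opposite. By Lemma~\ref{Lnorm}, for a suitable choice of $j,k$ it contains the path $s_i,d_k,s_j,d_i$, and
\[
\xi=\frac{m_{ii}m_{jk}}{m_{ik}m_{ji}}=\frac{h_{ii}h_{jk}}{h_{ik}h_{ji}}\in\mathsf N_C .
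\]
If $G$ is fully connected and $L\not\equiv R$, then $\mathsf N_C=\Fp(L/R)$, which contradicts (F4). Otherwise $\mathsf N_C=\Fp$, so $\xi$ is a nonzero constant. Since (B) fails, two edge-disjoint paths join $\{s_i,s_j\}$ to $\{d_i,d_k\}$. Set the kernels along them to $1$ and all others to $0$. Exactly one of $m_{ii}m_{jk}$ and $m_{ik}m_{ji}$ then vanishes, again a contradiction. Hence (ii) holds, and Proposition~\ref{P1} applies.
\end{proof}

\emph{Remark:} In particular, nonlinear codes cannot improve the symmetric rates $1/3$, $2/5$, and $1/2$ of \cite{Meng}.

\subsection{An Unbounded Number of Sessions}

The conditions for $K=3$ do not involve the field. One might hope for a single efficient criterion of this kind for all $K$. The next result shows that networks can express any subfield membership question.

A \emph{branching program} is a DAG with a start and an end vertex whose arcs are labeled by $\pm1$ or by variables, with repetitions allowed. It computes the sum, over all paths from start to end, of the product of the labels.

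\begin{prop}\label{P6}
Given branching programs for $g,f_1,\dots,f_m\in\mathbb Z[y_1,\dots,y_n]$, one can construct in polynomial time a fully connected network with the following property. For every prime $p$, half rate is feasible in characteristic $p$ if and only if $g\notin\Fp(f_1,\dots,f_m)$.
\end{prop}

The proof is in Appendix~\ref{A6}.

\begin{cor}\label{C1}
Let $K$ be unrestricted.
\begin{itemize}
\item[(a)] For every finite or cofinite set of primes, some fully connected network has half rate feasible in exactly those characteristics.
\item[(b)] For fixed $p$, deciding feasibility is equivalent, under polynomial-time Turing reductions, to deciding whether $g\in\Fp(f_1,\dots,f_m)$ for explicitly given polynomials of degree at most $3$.
\item[(c)] For fixed $p$, graph isomorphism and zero testing of branching programs over $\Fp$ both reduce to this problem in polynomial time.
\end{itemize}
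\end{cor}

\begin{proof}
(a) Let $N$ be a positive integer. With $g=y_1$ and $f_1=Ny_1$, half rate is feasible exactly when $p\mid N$. With $g=Ny_1$ and $m=0$, it is feasible exactly when $p\nmid N$.

(b) One direction is Proposition~\ref{P6}. For the other, the gains are given by branching programs, so Proposition~\ref{P1} and Step~1 of Appendix~\ref{A6} reduce feasibility to $K$ cubic instances.

(c) A polynomial $f$ is zero if and only if $y_0f\in\Fp$, where $y_0$ is a new variable. For graph isomorphism it suffices to consider two connected graphs, on disjoint vertex sets $V_1$ and $V_2$. Take a variable $y_v$ for each vertex. Let the $f$'s be the elementary symmetric polynomials in all the $y_v$, together with those in the products $y_uy_v$ over all edges $uv$. These have branching programs of polynomial size. By Galois theory they generate the fixed field of the automorphism group of the union of the two graphs. Thus $g=\sum_{v\in V_1}y_v$ lies outside this field exactly when some automorphism moves $V_1$, that is, when the graphs are isomorphic.
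\end{proof}

\section{Conclusion and Open Problems}\label{S5}

For each number of sessions and each characteristic, finitely many graph patterns determine the capacity region of precoding-based network coding. For three sessions the region is explicit and independent of the field. For unbounded $K$, independence of the field fails, and the feasibility problem is as hard as subfield membership.

Two problems remain. Our bound $N_K$ is far too large for the list to be enumerated, even for $K=4$, and we do not know whether patterns of size polynomial in $K$ suffice. Also, for $K\ge4$ we have not computed the regions of the patterns that are not good.

\appendices

\section{Proof of Proposition~\ref{P1}}\label{A1}

The implication (iii)$\Rightarrow$(i) is immediate.

\subsection{Proof of (i)$\Rightarrow$(ii)}

Fix a code sequence whose rates all tend to $1/2$. For random vectors $U,V\in\Fq^\tau$ defined along the sequence, write $U\preceq V$ if
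\[
H(U'+V')\le H(V)+o(\tau),
\]
where $U',V'$ are copies of $U,V$ that are conditionally independent given $\bx$. This relation obeys four rules.

\emph{Rule 1: If $U\preceq V$ and $f\neq0$, then $fU\preceq fV$.} Multiplication by $f$ changes each entropy by $o(\tau)$.

\emph{Rule 2: If $U\preceq V$ and $H(U)=H(V)+o(\tau)$, then $V\preceq U$.} This follows from the definition.

\emph{Rule 3: The relation is transitive.} For independent $U,V,T$, data processing gives $I(U;U+V+T)\le I(U;U+V)$. Hence
\begin{align*}
H(U+T)&\le H(U+V+T)\\
&\le H(V+T)+H(U+V)-H(V).
\end{align*}

\emph{Rule 4: If $V\preceq V$, $fV\preceq V$, and $gV\preceq V$, then $(f+g)V\preceq V$.} Let $V_0,V_1,V_2$ be independent copies of $V$. Up to $o(\tau)$,
\begin{align*}
&H((f+g)V_0+V_1)\le H((f+g)V_0+V_1+V_2)\\
&\quad\le H(V_1+V_2)+I(V_0;\,fV_0+V_1,\,gV_0+V_2).
\end{align*}
The first term is at most $H(V)+o(\tau)$. The second is at most $H(fV_0+V_1)+H(gV_0+V_2)-2H(V)=o(\tau)$.

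Consequently, if $V\preceq V$, then
\[
\Phi=\{f\in\Fp(x):fV\preceq V\}
\]
is a field. Indeed, it contains $0$ and $1$. It is closed under products by Rules 1 and 3, under inverses by Rules 1 and 2, and under sums by Rule 4. In characteristic $p$ it is then closed under negation.

Let $s_u\neq s_v$ be neighbors of $d_j$ in the interference graph. By \eqref{fano},
\[
H(m_{uj}X_u+m_{vj}X_v)\le H(Z_j)\le H(X_v)+o(\tau).
\]
With $\tilde X_u=a_uX_u$, Rule 1 gives
\begin{equation}\label{align}
h_{uj}\tilde X_u\preceq h_{vj}\tilde X_v .
\end{equation}

Suppose (ii) fails at $i$. By Lemma~\ref{Lnorm}, $s_i$ and $d_i$ lie in one component $C$, and $h_{ii}\in\mathsf N_C$. Since they are not adjacent, $C$ has at least two sources. We have $h=1$ on tree edges, so \eqref{align} and Rule 3 give $\tilde X_u\preceq\tilde X_v$ for all sources $s_u,s_v$ of $C$. This includes $u=v$, by passing to another source and back.

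Put $V=\tilde X_i$. Let $s_ud_j$ be an edge of $C$ outside the tree, and let $s_v$ be a tree neighbor of $d_j$. Then
\[
h_{uj}V\preceq h_{uj}\tilde X_u\preceq\tilde X_v\preceq V .
\]
So $\mathsf N_C\subseteq\Phi$, and in particular $h_{ii}\in\Phi$.

Now let $s_v$ be a tree neighbor of $d_i$. Then $h_{ii}\tilde X_i\preceq\tilde X_v$, and multiplying by $b_i$ gives $m_{ii}X_i\preceq m_{vi}X_v$. By data processing,
\[
I(X_i;Y_i)\le I(X_i;m_{ii}X_i+m_{vi}X_v)=o(\tau).
\]
This contradicts $r_i=1/2$. \hfill$\square$

\subsection{Proof of (ii)$\Rightarrow$(iii)}

We use the following fact, which is \cite[Proposition~1]{HWS} after clearing denominators and applying the Schwartz--Zippel lemma. If at most $\tau$ fixed, linearly independent rational functions are evaluated at $\tau$ independent uniform points, with $\tau$ fixed, the resulting vectors are linearly independent with probability $1-O(1/q)$.

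Fix $\epsilon>0$. For each component $C$, including isolated vertices, let $S_C(n)$ be the $\Fp$-span of the monomials of degree at most $n$ in the $h_{ij}$ on the edges of $C$. Its dimension is polynomially bounded in $n$. So there is an $n_C$ with
\[
\dim S_C(n_C)\ge(1-\epsilon)\dim S_C(n_C+1).
\]
Let $N$ be a common multiple of the numbers $\dim S_C(n_C+1)$. For each $C$ take $N/\dim S_C(n_C+1)$ new variables $\theta_{C,l}$, and put
\[
U_C=\bigoplus_l\theta_{C,l}S_C(n_C),\quad
U_C^+=\bigoplus_l\theta_{C,l}S_C(n_C+1).
\]
Then $\dim U_C^+=N$ and $\dim U_C\ge(1-\epsilon)N$.

Use $\tau=2N$ slots, and draw the $\theta$'s uniformly and independently in each slot. The precoding vectors of $s_i\in C$ are the evaluations of a basis of $a_i^{-1}U_C$.

Suppose $s_j\in C$ and $d_j\in C'$. After division by $b_j$, the interference at $d_j$ is spanned by evaluations of functions in $U_{C'}^+$. The desired symbols multiply the evaluations of a basis of $h_{jj}U_C$. These two function spaces meet only in $0$. If $C\ne C'$, this is because they involve different $\theta$'s. If $C=C'$, a common nonzero element would put $h_{jj}$ in $\mathsf N_C$, contrary to (ii) and Lemma~\ref{Lnorm}.

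The two dimensions sum to at most $\tau$, so $d_j$ decodes with probability $1-O(1/q)$. By averaging, the $\theta$'s can be fixed in advance. Every session has rate at least $(1-\epsilon)/2$, for all large $q$.

Finally, take $r\in\mathcal P(G)$ and apply the standard half-integral rounding. Draw $\gamma$ uniformly from $(0,\frac12)$. Set $r_i'=0$ if $r_i<\gamma$, set $r_i'=1$ if $r_i>1-\gamma$, and set $r_i'=\frac12$ otherwise. The mean of $r'$ is $r$. If $r_i'=1$, every session that interferes with $i$ in either direction has $r_j'=0$. So $r'$ is achieved by sending the rate-$1$ sessions uncoded and using the above scheme for the rate-$\frac12$ sessions. Time sharing gives $r$. \hfill$\square$

\section{Proof of Proposition~\ref{P2}}\label{A2}

We first compare the distributions of the channel matrices. Identify $\Ft(D)$ with $\Ft(D')$. Choose an affine variety $\mathcal X$ over $\Fp$ with this function field, on which the entries of $M_D$ are regular. Then $x\mapsto M_D(x)$ factors through a dominant rational map $\psi$ from affine space to $\mathcal X$.

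Since $\Ft(D)$ is algebraically closed in $\Fp(x)$, the generic fiber of $\psi$ is geometrically irreducible, say of dimension $d$. The same then holds for all fibers over a dense open set $\mathcal O\subseteq\mathcal X$ \cite[Secs.~9.2, 9.7]{EGA}. By the Lang--Weil estimate \cite{LW}, the fiber over each point of $\mathcal O(\Fq)$ has $q^d(1+O(q^{-1/2}))$ rational points, uniformly in the point. A uniform $x$ lies in $\psi^{-1}(\mathcal O)$ with probability $1-O(1/q)$. Hence $\psi(x)$ is within $o(1)$, in total variation, of the uniform distribution on $\mathcal O(\Fq)$.

The same argument applies to $D'$, and we may take a common $\mathcal O$. Thus the kernels $x$ of $D$ and $x'$ of $D'$ can be coupled so that $M_D(x)\ne M_{D'}(x')$ has probability $\eta_q\to0$.

Now take a code sequence for $D$ achieving $r$. On $D'$, the terminals use shared randomness and this coupling to generate $\bx$ from $\bx'$, slot by slot. They then apply the encoders designed for $D$. The true output $Y_i'$ equals the output $Y_i$ of $D$ outside a set of slots that is determined by $(\bx,\bx')$ and has expected size $\eta_q\tau$. Therefore
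\begin{align*}
I(W_i;Y_i'\mid\bx,\bx')&\ge I(W_i;Y_i\mid\bx)-\eta_q\tau\\
&\ge\tau r_i-o(\tau).
\end{align*}

Regard $W_i$ as a channel input letter, and use independent random outer codes with uniform letters over many frames. Averaged over the other codebooks, each session sees a memoryless channel. The channel coding theorem gives rates $r_i-o(1)$ with arbitrarily small error. The codebooks and the shared randomness can be fixed by averaging. So $\Cp(D)\subseteq\Cp(D')$, and the reverse inclusion follows by symmetry. \hfill$\square$

\section{Proof of Proposition~\ref{P3}}\label{A3}

To \emph{clean} a flow graph, delete the internal vertices that lie on no input-output path, and suppress those whose in-degree and out-degree are both $1$. Cleaning preserves $\simeq$, and afterwards every internal vertex has degree at least $3$. We show that a clean $D$ with more than $N_K$ arcs has an arc $e$ with $D-e\simeq D$. Repeated deletion and cleaning then produce the pattern.

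Put $w=K^2$ and $\ell=4w^4+3$, so that $N_K=w\ell^{w^3}$. Let $v_1,\dots,v_n$ be the internal vertices in topological order. Give the inputs position $0$, the vertex $v_t$ position $t$, and the outputs position $n+1$. For $0\le t\le n$, let $\Gamma_t$ be the set of arcs from a position at most $t$ to a position greater than $t$. Every input-output path uses exactly one arc of $\Gamma_t$.

\subsection{Case 1: Some $\Gamma_t$ has more than $w$ arcs}

We can write $M_D=\sum_{e\in\Gamma_t}x_eB_e$, where the $K\times K$ matrices $B_e$ involve only variables outside $\Gamma_t$. Over the field of those variables there is a relation $B_{e_0}=\sum_{e\ne e_0}\lambda_eB_e$.

Set $x'_e=x_e+\lambda_ex_{e_0}$ for $e\in\Gamma_t\setminus\{e_0\}$, and $x'_e=x_e$ outside $\Gamma_t$. Then $M_D(x)=M_{D-e_0}(x')$. Moreover, $x'$ and $x_{e_0}$ together are algebraically independent generators of $\Fp(x)$. Hence $D-e_0\simeq D$.

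\subsection{Case 2: Every $\Gamma_t$ has at most $w$ arcs}

Every arc lies in some $\Gamma_t$, so $(n+1)w>N_K$ and $n\ge\ell^{w^3}$. Subdivide each arc once for each $\Gamma_t$ that contains it. Let the \emph{layer} $\Lambda_t$ consist of the new vertices belonging to $\Gamma_t$. For $a<b$, the \emph{slab} $[a,b]$, of length $b-a$, is the subgraph induced by $\Lambda_a,v_{a+1},\Lambda_{a+1},\dots,v_b,\Lambda_b$. A path between two vertices of a slab stays in the slab.

\emph{Step 1: Finding a homogeneous slab.}
A \emph{linkage} of a slab is a largest family $P_1,\dots,P_\rho$ of vertex-disjoint paths from its first layer to its last. Note that $1\le\rho\le w$. For $i\ne j$, an $(i,j)$-\emph{bridge} is a path in the slab from $P_i$ to $P_j$ with no inner vertex on the linkage. Let $\mathcal B$ be the set of pairs $(i,j)$ that have a bridge.

Start with a slab of length $\ell^{w^3}$ and a linkage, and split the slab into $\ell$ consecutive \emph{blocks} of equal length. If some block has a larger linkage, move to that block with the larger linkage. Otherwise, if the restricted linkage has a smaller set $\mathcal B$ in some block, move to that block with the restricted linkage. Repeat as long as possible.

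Each move increases $\rho$, or preserves $\rho$ and decreases $|\mathcal B|$. The pair $(\rho,|\mathcal B|)$ takes at most $w^3$ values, so there are fewer than $w^3$ moves. We end with a slab of length at least $\ell$, each of whose $\ell$ blocks has the same $\rho$ and the same $\mathcal B$ as the whole slab.

\emph{Step 2: Factoring the channel matrix.}
Let $\sqsubseteq$ be the reflexive and transitive closure of $\mathcal B$. Let $\mathcal A$ be the algebra of $\rho\times\rho$ matrices whose $(i,j)$ entry is zero unless $i\sqsubseteq j$. Any path in the slab from $P_i$ to $P_j$ implies $i\sqsubseteq j$. Let $z$ denote the variables outside blocks $2,\dots,\ell-1$.

By Menger's theorem, block $1$ has a set $U$ of $\rho$ vertices, one on each $P_i$, that meets every path across the block. Let $U'$ be such a set in block $\ell$. Split each input-output path at its first vertex in $U$ and at its last vertex in $U'$. This gives
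\begin{equation}\label{ATB}
M_D=A(z)\,T\,B(z),
\end{equation}
where $T\in\mathcal A$ is the gain matrix from $U$ to $U'$.

Let $T_1(z)$ be the gain matrix from $U$ to the linkage vertices in the last layer of block $1$. Let $T_\ell(z)$ be the gain matrix from the linkage vertices in the first layer of block $\ell$ to $U'$. Both lie in $\mathcal A$. Both are invertible, since they equal $I$ when the linkage arcs are set to $1$ and all others to $0$.

\emph{Step 3: Realizing a generic matrix.}
Let $\Theta\in\mathcal A$ have a new variable in each allowed position, and let $\Omega=\Fp(z,\Theta)$. The matrix $T_1^{-1}\Theta T_\ell^{-1}$ lies in $\mathcal A$. Its leading principal minors are nonzero, as one sees by substituting $\Theta=T_1T_\ell$. Gauss--Jordan elimination stays within $\mathcal A$. It writes this matrix, over $\Omega$, as a product of one diagonal matrix and at most $\rho(\rho-1)$ matrices $I+\lambda E_{ij}$ with $i\sqsubseteq j$ and $i\ne j$. Here $E_{ij}$ is a matrix unit.

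For distinct $i,k,j$ we have
\[
I+\lambda E_{ij}=(I+\lambda E_{ik})(I+E_{kj})(I-\lambda E_{ik})(I-E_{kj}).
\]
Apply this identity repeatedly, halving a shortest chain of $\mathcal B$-pairs from $i$ to $j$. Each $I+\lambda E_{ij}$ becomes a product of at most $4\rho^2$ such matrices with index pair in $\mathcal B$. In total there are at most $4\rho^4\le\ell-3$ factors.

Any one block can realize any one factor. For a diagonal factor, put suitable values on the linkage and $0$ elsewhere. For $I+\lambda E_{ij}$ with $(i,j)\in\mathcal B$, put $1$ on the linkage, values with product $\lambda$ on one $(i,j)$-bridge, and $0$ elsewhere. A bridge has no inner vertex in the end layers of its block, so consecutive blocks multiply.

Realize the factors in order in blocks $2,\dots,\ell-2$, padding with identity matrices, and realize $I$ in block $\ell-1$. This defines a homomorphism $\phi:\Fp[x]\to\Omega$ with $\phi(z)=z$ and $\phi(T)=\Theta$.

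\emph{Step 4: Deleting an arc.}
The map $\phi$ sends $z$ and the allowed entries of $T$ to independent variables. So it is injective on $\Fp[z,T]$ and induces an isomorphism $\Fp(z,T)\to\Omega$. By Lemma~\ref{Lspec}, this surjective map extends injectively to the algebraic closure of $\Fp(z,T)$ in $\Fp(x)$. Hence $\Fp(z,T)$ is algebraically closed in $\Fp(x)$. By \eqref{ATB}, $\Ft(D)$ is therefore isomorphic to the algebraic closure of $\Fp(A\Theta B)$ in $\Omega$, with $M_D$ corresponding to $A\Theta B$.

Block $\ell-1$ contains a vertex of degree at least $3$, and thus an arc $e$ outside the linkage. Since $\phi(x_e)=0$, the previous paragraph applies equally to $D-e$, with the same $A$, $B$, and $\Omega$. Hence $D-e\simeq D$. Deleting $e$ is equivalent to deleting the original arc of which it is a piece.

\subsection{Running time}

There are at most $|D|$ deletions. Case~2 needs only polynomially many flow and reachability computations. In Case~1, take $w+1$ of the matrices $B_e$, regard them as vectors, and find $e_0$ by computing ranks of subfamilies. Substituting random elements of a large extension field does this in randomized polynomial time.

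For a deterministic algorithm we must test $2^{O(w)}$ minors for zero. Order the arcs by the positions of their tails. Each entry of $B_e$ is an entry of the ordered product $\prod_{uv}(I+x_{uv}E_{uv})$, with the factor of $e$ replaced by its matrix unit. By Kronecker products and direct sums, a minor of order at most $w$ has the form $a\,(\prod_fA_f(x_f))\,b$. Here $a$ and $b$ are constant vectors, and each $A_f$ is a matrix of size $|D|^{O(w)}$ and degree at most $w$ in its own variable.

As in \cite{RS}, multiply from left to right and keep a basis of the span of the coefficient vectors of the partial product. The minor is zero exactly when the final span annihilates $b$. This takes time $|D|^{O(K^2)}$. \hfill$\square$

\section{Proof of Proposition~\ref{P6}}\label{A6}

Call $(g;f_1,\dots,f_m)$ an \emph{instance}, with \emph{target} $g$ and \emph{generators} $f_i$. It is \emph{positive} if $g\in\Fp(f_1,\dots,f_m)$. We transform the given instance in four steps. None depends on $p$, and each preserves positivity for every $p$. The matrix randomizations are adapted from cryptography: Lemma~\ref{Lschur} and Step~1 from Ishai and Kushilevitz \cite{IK}, and the telescoping product in Step~2 from Kilian \cite{Kil}.

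\subsection{Encodings}

Let $F$ be the field of rational functions in the current variables. An \emph{encoding} of $f\in F$ is a list $f^*,u_1,\dots,u_k$ of functions of the current variables and some new ones such that the $u$'s are algebraically independent over $F$ and
\[
f^*=\lambda f+\mu,\qquad \lambda,\mu\in\Fp(u),\quad\lambda\ne0 .
\]
Suppose we encode every member of an instance, using disjoint new variables. Take $g^*$ as the new target, and take all the $f_i^*$ and all the $u$'s as generators. They generate $\Fp(f_1,\dots,f_m)(u)$. This field contains $g^*$ if and only if it contains $g$. By Lemma~\ref{Lmask}, positivity is preserved.

\begin{lem}\label{Lschur}
Let $Q$ be a square block matrix over $F$ with $Q_{11}$ invertible and $Q_{22}$ a scalar. Put $\sigma(Q)=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}$. Let $\alpha,\beta\in F$ be nonzero. Fill square matrices $A,B$, a row $a$, and a column $b$ with new variables. Then the entries of
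\begin{equation}\label{schur}
N=\begin{pmatrix}A&0\\a&\alpha\end{pmatrix}Q\begin{pmatrix}B&b\\0&\beta\end{pmatrix}
\end{equation}
encode $\alpha\beta\sigma(Q)$, with $f^*=N_{22}$.
\end{lem}
\begin{proof}
We have $N_{11}=AQ_{11}B$, $N_{12}=A(Q_{11}b+\beta Q_{12})$, and $N_{21}=(aQ_{11}+\alpha Q_{21})B$. Over $F(B)$ these three blocks determine $A,b,a$ rationally, so their entries are algebraically independent. Expanding the product gives $N_{22}=N_{21}N_{11}^{-1}N_{12}+\alpha\beta\sigma(Q)$.
\end{proof}

\subsection{The construction}

\emph{Step 1: Cubic polynomials.}
Consider a branching program with start $s$ and end $t$. Let $W$ be its weighted adjacency matrix on the other vertices. Let $W_{s\ast}$, $W_{\ast t}$, and $W_{st}$ collect the labels of the arcs at $s$ and $t$. The program computes $\sigma(Q)$ for
\[
Q=\begin{pmatrix}I-W&W_{\ast t}\\-W_{s\ast}&W_{st}\end{pmatrix}.
\]
Apply Lemma~\ref{Lschur} with $\alpha=\beta=1$. Every member of the new instance is a sum of polynomially many signed monomials of degree at most $3$. Rename its variables $y_1,\dots,y_n$.

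\emph{Step 2: Gains of subgraphs of one DAG.}
Take new variables $z_0,\dots,z_n,\zeta,\omega,\alpha_0,\beta_0$. Substitute $y_i=z_i/z_0$ and put $c=\alpha_0\beta_0\omega$. By Lemma~\ref{Lmask}, we may pass to the instance $(cg;c,cf_1,\dots,cf_m)$. Define
\[
\Delta_i=\begin{pmatrix}z_i&0\\0&\zeta\end{pmatrix},\qquad
J=\begin{pmatrix}z_0&\omega\\0&\zeta\end{pmatrix}.
\]
Then $\Delta_i\Delta_0^{-1}=\mathrm{diag}(y_i,1)$ and $J\Delta_0^{-1}=I+(\omega/\zeta)E_{12}$. Conjugation by $\mathrm{diag}(y_i,1)$ multiplies the upper right entry by $y_i$. Multiplying unipotent triangular matrices adds their upper right entries.

So for each member $cf$ of the instance, $I+f(\omega/\zeta)E_{12}$ is a word of polynomial length in these matrices and their inverses. Multiplying on the right by $\Delta_0$, we obtain
\[
cf=(\alpha_0,0)\,A_1A_2^{-1}A_3\cdots A_{2k}^{-1}A_{2k+1}\,(0,\beta_0)^{\mathsf T},
\]
where $k\ge1$ and each $A_j$ is $J$ or some $\Delta_i$.

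Take $2\times2$ matrices $P_j,P_j'$, $1\le j\le k$, of new variables. Put $P_0=(\alpha_0,0)$ and $P'_{k+1}=(0,\beta_0)^{\mathsf T}$, and define
\begin{align*}
N_{2j}&=P_jA_{2j}P_j' &&(1\le j\le k),\\
N_{2j+1}&=P_jA_{2j+1}P'_{j+1} &&(0\le j\le k).
\end{align*}
The product telescopes:
\begin{equation}\label{tel}
N_1N_2^{-1}N_3\cdots N_{2k}^{-1}N_{2k+1}=cf .
\end{equation}

We claim that, over an algebraic closure of $F$, every solution of \eqref{tel} with nonzero end vectors and invertible middle matrices arises from some $P_j,P'_j$. Put $a=P_0A_1$ and $b=A_2^{-1}A_3\cdots A_{2k+1}P'_{k+1}$. The maps $(a,b)\mapsto(aP,P^{-1}b)$, $P\in GL_2$, act transitively on the pairs of a nonzero row and a nonzero column with a given product $ab$. This holds also for $ab=0$, as one checks after moving $a$ to $(1,0)$. So we can choose $P_1'$ with
\[
aP_1'=N_1,\qquad (P_1')^{-1}b=N_2^{-1}N_3\cdots N_{2k+1}.
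\]
Then $N_2,\dots,N_{2k}$ determine $P_1,P_2',\dots,P_k$ in turn, and the equation for $N_{2k+1}$ follows. This proves the claim.

Equation \eqref{tel} can generically be solved for the second entry of $N_{2k+1}$, which is then affine in $cf$ with a nonzero coefficient. By the claim, all the other entries can take generic values, so they are algebraically independent over $F$. Hence the entries of the $N_j$ encode $cf$. Encode every member in this way.

Now form a DAG on six vertices $s,v_1,v_2,v_1',v_2',t$, with one arc for each variable. Each variable in column $i$ of some $P_j$ gives an arc $sv_i$. The variables $z_0,\dots,z_n$ give parallel arcs $v_1v_1'$. The variables $\omega$ and $\zeta$ give arcs $v_1v_2'$ and $v_2v_2'$. Each variable in row $i$ of some $P'_j$ gives an arc $v_i't$. Every member of the new instance is the gain from $s$ to $t$ in a subgraph of this DAG.

\emph{Step 3: Gains between terminals.}
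Subdivide each arc once. This replaces each variable by a product of two new ones and preserves positivity. Each member $\pi$ of the instance is now the total gain of the paths from $s$ to $t$ that avoid a certain set $U$ of subdividing vertices.

Let $Q$ be the gain matrix from $U\cup\{s\}$ to $U\cup\{t\}$. Its block $Q_{11}$ on $U$ is unitriangular in topological order. Let $\kappa$ be the row of gains from $s$ to $U$ along paths that meet $U$ only at their ends. Then $Q_{21}=\kappa Q_{11}$ and $Q_{22}=\pi+\kappa Q_{12}$. Hence $\sigma(Q)=\pi$.

Add one output $o$ with an arc $so$ of weight $\gamma$, and one input $\iota$ with an arc $\iota t$ of weight $\gamma'$. Dividing the variables of the old arcs leaving $s$ by $\gamma\gamma'$ is a field automorphism. We may therefore replace every member $\pi$ by $\pi/(\gamma\gamma')$.

For each member, add $|U|+1$ new inputs and $|U|+1$ new outputs. Join each of these inputs to every vertex of $U$, and every vertex of $U$ to each of these outputs. Also join the last input to $s$ by an arc of weight $\alpha$, and $t$ to the last output by an arc of weight $\beta$. New terminals do not change any existing gain.

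The gain matrix between these terminals is \eqref{schur}. The gain from the last input to $o$ is $\alpha\gamma$, and the gain from $\iota$ to the last output is $\gamma'\beta$. Moreover,
\[
N_{22}=N_{21}N_{11}^{-1}N_{12}+(\alpha\gamma)(\gamma'\beta)\,\frac{\pi}{\gamma\gamma'} .
\]
Apply Lemma~\ref{Lschur} with $\alpha,\beta$ adjoined to the base field. It shows that $\alpha\gamma$, $\gamma'\beta$, and the entries of $N$ together encode $\pi/(\gamma\gamma')$.

The instance now consists of gains of distinct input-output pairs. All are nonzero: each $N_{22}$ includes a path through $s$ and $t$, and the others are algebraically independent.

\emph{Step 4: The network.}
Make the pair of the target session $1$. Complete every other input to a session with a new output, and every other output to a session with a new input. Add a direct arc for each input-output pair whose gain is not a member of the instance. All gains are now nonzero and $K\ge3$, so the interference graph is connected.

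Each pair with a direct arc has a variable that occurs in no other gain. Hence these gains are algebraically independent over the old variables, and condition (ii) of Proposition~\ref{P1} holds for all $i\ne1$. The remaining cross gains are exactly the generators. By Lemma~\ref{Lmask}, condition (ii) fails for $i=1$ if and only if the instance is positive.

Finally, replace each vertex $v$ by an edge $v^-v^+$ and each arc $uv$ by an edge $u^+v^-$. The result is a fully connected network whose line graph is a subdivision of our flow graph. Every step takes polynomial time, and Proposition~\ref{P1} completes the proof. \hfill$\square$

\end{document}
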